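\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[On recurrent pattern Sturmian sequences]{On recurrent pattern Sturmian sequences: an elementary proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{subshifts, maximal pattern complexity, circle rotations, Toeplitz sequences}
\subjclass[2020]{Primary: 37B10; Secondary: 68R15}

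\begin{abstract}
A sequence is pattern Sturmian if its maximal pattern complexity is $2n$, the least possible without eventual periodicity. Answering a question of Kamae and Zamboni, Le, Pavlov, and Schlortt proved that the recurrent ones are the recurrent two-interval codings of irrational rotations and the elements of nearly simple Toeplitz subshifts.

We give an elementary proof of this theorem. A counting argument shows that, when words are compared across a suitable return time, each coordinate changes from $0$ to $1$ in only one way, and likewise from $1$ to $0$. This either arranges the words around a circle or confines the nonperiodicity to one arithmetic progression. No structure theory of null systems or compact groups is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Entropy does not distinguish among symbolic systems whose number of words grows subexponentially, and such systems are instead compared by the growth itself. The model result is due to Morse and Hedlund \cite{MH1,MH2}. A sequence that is not eventually periodic has at least $n+1$ words of length $n$, and the sequences attaining this bound, the Sturmian sequences, come from irrational rotations of the circle.

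Kamae and Zamboni \cite{KZ1} replaced blocks of consecutive positions by arbitrary finite windows. The \emph{maximal pattern complexity} $p_x^*(n)$ is the largest number of patterns that a sequence $x$ shows through a sliding window with $n$ elements. They proved that $p_x^*(n)\ge 2n$ unless $x$ is eventually periodic, and called $x$ \emph{pattern Sturmian} if equality holds for all $n$. Recurrent examples were found among rotation codings and Toeplitz sequences \cite{KZ1,KZ2,GKTX}, and \cite[Problem 1]{KZ1} asks for a description of all of them. Kamae, Rao, Tan, and Xue \cite{KRTX} studied the structure of their sets of patterns. The problem was solved by Le, Pavlov, and Schlortt, whose theorem we reprove here. The terms in it are defined in Section \ref{sec:defs}.

\begin{Maintheorem}[{\cite[Theorem A]{LPS}}]\label{main}
A recurrent sequence $x\in\{0,1\}^{\N_0}$ is pattern Sturmian if and only if it is a simple circle rotation coding sequence or belongs to a nearly simple Toeplitz subshift.
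\end{Maintheorem}

The proof in \cite{LPS} rests on the theorem that a minimal null system is an almost $1$-$1$ extension of its maximal equicontinuous factor \cite{HLSY,KL}. It identifies that factor using the Peter--Weyl theorem and the topology of solenoids, treats Toeplitz sequences with two holes by a case analysis, and ends with the classification of the one-hole case in \cite{GKTX}. That method also gives results on nonrecurrent sequences and on linear complexity in general, which we do not address.

Our proof uses none of these tools. Its main step, Lemma \ref{key}, is to choose a window $\tau$ whose number of patterns is as close to $2|\tau|$ as possible, and then to repeat one of its coordinates at a return time $K$. This creates exactly two new patterns. Hence, in the graph joining each word to the words that appear $K$ places later, every coordinate is changed by exactly two edges. Uniform recurrence follows quickly. If all powers of the shift are minimal, the graph is a cycle, and laying it around the circle produces the rotation. Otherwise the same lemma leaves only one nonperiodic arithmetic progression, and a count of run lengths shows that it has simple Toeplitz structure. Beyond the existence of minimal sets and invariant measures, the only result we use is the lower bound $p^*_x(n)\geq 2n$. We quote \cite{GKTX} only to reconcile two definitions.

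Several ingredients have precedents. Repeating a coordinate at a return time is the device behind the lower bound in \cite{KZ1}; see also \cite{KR,Sch}. The first half of Proposition \ref{minimal} is a small case of the doubling argument for \cite[Theorem D]{LPS}, and Lemma \ref{rot}(ii) is a variant of \cite[Lemma 5.1]{LPS}. Schlortt \cite{Sch} proved an analogue of Lemma \ref{residue}(i) for larger alphabets. Lemma \ref{type} and Proposition \ref{star} are known from \cite{KZ2,GKTX}, and Lemma \ref{runs} is close to results of \cite{GKTX} on sequences assumed to be Toeplitz. Passing from a cyclic order and an invariant measure to a rotation is a classical idea going back to Poincar\'e.

\section{Definitions and preliminaries}\label{sec:defs}

\subsection{Basics on recurrence and maximal pattern complexity}

Sequences are elements of $\{0,1\}^{\N_0}$, where $\N_0=\{0,1,2,\ldots\}$, and $\sigma$ is the left shift. We write $x[n,n+R)$ for the word $x(n)\cdots x(n+R-1)$. A sequence is \emph{recurrent} if each of its words occurs infinitely often, and \emph{uniformly recurrent} if each occurs with bounded gaps. The latter holds exactly when its orbit closure is minimal. The \emph{residues of $x$ modulo $q$} are the sequences $(x(i+qn))_{n\ge0}$ for $0\le i<q$. If $H=i+q\N_0$, we denote this residue by $x|_H$.

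\begin{definition}
A \emph{window} is a finite nonempty set $\tau\subseteq\Z$. The \emph{$\tau$-patterns} of $x$ are the elements of
\[
L_x(\tau)=\{(x(n+t))_{t\in\tau} : n\in\Z,\ n+\tau\subseteq\N_0\}.
\]
We set $p^*_x(n)=\max_{|\tau|=n}|L_x(\tau)|$, and call $x$ \emph{pattern Sturmian} if $p_x^*(n)=2n$ for all $n\geq 1$.
\end{definition}

Allowing negative elements in windows does not affect $p_x^*$. In a recurrent sequence every pattern occurs arbitrarily far to the right, and so extends to any larger window.

\begin{theorem}[\cite{KZ1}]\label{KZ}
If $x$ is not eventually periodic, then $p^*_x(n)\ge2n$ for every $n\geq1$.
\end{theorem}

\begin{lemma}\label{rec}
Let $x$ be recurrent.
\begin{enumerate}
\item[(i)] For each $q\geq1$, every prefix of $x$ occurs at arbitrarily large multiples of $q$. In particular, all residues of $x$ are recurrent.
\item[(ii)] If $x$ is eventually periodic, then it is periodic.
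\item[(iii)] If $x$ is not periodic, then $01,10\in L_x(\{0,K\})$ for every $K\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose positive integers $k_1,k_2,\ldots$ so that the prefix of length $N+k_1+\cdots+k_{j-1}$ occurs at $k_j$. The prefix of length $N$ then occurs at every sum $k_i+\cdots+k_j$. By the pigeonhole principle, any given multiple of $q$ divides such a sum. For (ii), every prefix occurs inside the periodic tail. For (iii), some residue modulo $K$ is nonconstant, and being recurrent it contains both $01$ and $10$.
\end{proof}

Thus a recurrent $x$ is pattern Sturmian exactly when it is nonperiodic and $|L_x(\tau)|\le2|\tau|$ for all $\tau$. If $y$ is a residue of $x$ modulo $q$, then $L_y(\tau)\subseteq L_x(q\tau)$. So \emph{every nonperiodic residue of a recurrent pattern Sturmian sequence is again recurrent and pattern Sturmian.}

\subsection{The two classes of recurrent pattern Sturmian sequences}

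\subsubsection{Rotation codings}

\begin{definition}
Let $\T=\R/\Z$. A \emph{simple circle rotation coding sequence}, or \emph{rotation coding} for short, is a sequence $x(n)=1_I(n\alpha)$, where $\alpha$ is irrational and $I\subseteq\T$ is an arc of length strictly between $0$ and $1$. The arc may contain either, both, or neither of its endpoints.
\end{definition}

Every residue of a rotation coding is a rotation coding, and in particular is nonconstant.

\begin{lemma}\label{rot}
Let $x$ be a rotation coding.
\begin{enumerate}
\item[(i)] If $x$ is recurrent, then it is pattern Sturmian.
\item[(ii)] There is a window $\tau$ on which $x$ has at least $2|\tau|$ nonconstant patterns.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The endpoints of the arcs $I-t\alpha$, $t\in\tau$, cut $\T$ into at most $2|\tau|$ open arcs. The $\tau$-pattern at $n$ is determined by which of these contains $n\alpha$, except for the finitely many $n$ for which $n\alpha$ is an endpoint. Each pattern occurs infinitely often, so $|L_x(\tau)|\le 2|\tau|$. Since no residue is constant, $x$ is not periodic.

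(ii) After exchanging the letters if necessary, $I$ has length $\ell\le1/2$. Let $n=\lfloor1/\ell\rfloor+1$, so that $n\ge3$ and $1/n<\ell<2/n$. Consider the arcs $I_j=I+j/n$ for $j\in\Z/n\Z$. For each $j$, some open arc is covered by $I_j$ alone, and another by just $I_j$ and $I_{j+1}$. This remains true if each $I_j$ is replaced by a sufficiently close translate $I-t_j\alpha$ with $t_j\in\N_0$. The window formed by the $t_j$ then has $n$ patterns with one $1$ and $n$ patterns with two $1$s.
\end{proof}

\subsubsection{Toeplitz sequences}

\begin{definition}
Let $1=r_0<r_1<\cdots$ be integers with $r_k\mid r_{k+1}$, and let $(a_k)_{k\ge0}$ take each of the values $0,1$ infinitely often. A sequence $y$ has \emph{type} $(r_k,a_k)$ if there are congruence classes $\N_0=H_0\supseteq H_1\supseteq\cdots$, with $H_k$ of modulus $r_k$, such that $y=a_k$ on $H_k\setminus H_{k+1}$ for all $k$. If also $\bigcap_kH_k=\varnothing$, then $y$ is a \emph{simple Toeplitz sequence}.
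\end{definition}

The choice $H_k=r_k-1+r_k\N_0$ gives a simple Toeplitz sequence of each type. If $y$ has type $(r_k,a_k)$, then $y|_{H_j}$ has type $(r_{j+k}/r_j,\,a_{j+k})_{k\geq0}$. If $m$ is coprime to all the $r_k$, then each residue of $y$ modulo $m$ has the same type as $y$, because $n\mapsto i+mn$ is a bijection modulo each $r_k$.

For a finite, possibly empty, word $w$, put $\theta_w(y)=w\,y(0)\,w\,y(1)\,w\,y(2)\cdots$. When $y$ is simple Toeplitz, every position of $\theta_w(y)$ lies in a constant residue, so $\theta_w(y)$ is uniformly recurrent.

To count the patterns of $\theta_w(y)$, split a window $\tau$ into its nonempty parts $\tau_1,\ldots,\tau_s$ modulo $|w|+1$. Call a $\tau$-pattern \emph{flat} if it is constant on each part. In any placement of $\tau$, at most one part reads letters of $y$. This has two consequences.
\begin{enumerate}
\item[(a)] A flat pattern of $\theta_w(y)$ is a pattern of $(w0)^\infty$ or $(w1)^\infty$. If $w$ is constant, at most $s$ flat patterns are nonconstant.
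\item[(b)] A pattern that is nonconstant on $\tau_i$ is determined by its restriction to $\tau_i$, since the placement is then known modulo $|w|+1$. This restriction is a pattern of $y$ on a fixed window of size $|\tau_i|$.
\end{enumerate}

\begin{lemma}\label{type}
Sequences of the same type have the same words, and are recurrent and nonperiodic. They have at most $2|\tau|-2$ nonconstant patterns on any window $\tau$.
\end{lemma}

\begin{proof}
Between consecutive elements of $H_k$, a sequence $y$ of type $(r_k,a_k)$ reads a word $u_k$ of length $r_k-1$ that depends only on the type. Both letters occur infinitely often on $H_k$. So the words of length $r_k$ in $y$ are those in $u_k0u_k$ and $u_k1u_k$, and each occurs infinitely often. Since $u_k0$ and $u_k1$ both occur for every $k$, $y$ is not periodic.

We prove the bound by induction on $|\tau|$, for all types at once. The case $|\tau|=1$ is trivial. Otherwise, let $j$ be largest such that $\tau$ lies in one class modulo $r_j$. Nonconstant patterns come only from placements inside $H_j$, so by passing to $y|_{H_j}$ we may assume $j=0$. Now $y$ is a shift of $\theta_w(y|_{H_1})$ with $w=a_0^{r_1-1}$, and $\tau$ has $s\ge2$ parts. By (a), (b), and induction, the number of nonconstant patterns is at most $s+\sum_i(2|\tau_i|-2)=2|\tau|-s\le2|\tau|-2$.
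\end{proof}

\begin{definition}\label{nearly}
A \emph{nearly simple Toeplitz subshift} is the orbit closure of $\theta_w(y)$, where $y$ is simple Toeplitz and the word $w$ satisfies
\begin{equation}\label{cond}
|L_{(w0)^\infty}(S)\cup L_{(w1)^\infty}(S)|\le2|S|\quad\text{for all nonempty }S\subseteq\{0,\ldots,|w|\}.
\end{equation}
\end{definition}

\begin{proposition}\label{star}
Let $y$ be simple Toeplitz. Then $\theta_w(y)$ is pattern Sturmian if and only if $w$ satisfies \eqref{cond}.
\end{proposition}

\begin{proof}
A placement of $S\subseteq\{0,\ldots,|w|\}$ reads at most one letter of $y$, so the union in \eqref{cond} equals $L_{\theta_w(y)}(S)$. Hence \eqref{cond} is necessary. Conversely, assume \eqref{cond} and let $\tau$ have $s$ parts. By (a) and \eqref{cond}, applied to the reduction of $\tau$ modulo $|w|+1$, there are at most $2s$ flat patterns. By (b) and Lemma \ref{type}, there are at most $2|\tau|-2s$ others. Finally, $\theta_w(y)$ is recurrent, and it is nonperiodic because $y$ is one of its residues.
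\end{proof}

\begin{remark}
In \cite{LPS}, condition \eqref{cond} is replaced by an inequality taken from \cite{GKTX}. By \cite[Theorem 2]{GKTX}, the sequences so defined are exactly the pattern Sturmian one-hole Toeplitz sequences. Each is a shift of some $\theta_w(y)$ with $y$ simple Toeplitz, and every such $\theta_w(y)$ is a one-hole Toeplitz sequence. By Proposition \ref{star}, the two definitions therefore give the same subshifts.
\end{remark}

\section{Return graphs and uniform recurrence}

From now until the proof of Theorem \ref{main}, $x$ is a recurrent pattern Sturmian sequence and $X$ is its orbit closure.

\begin{definition}
For $R,K\ge1$, the \emph{return graph} $\Gamma(R,K)$ has the words of length $R$ in $x$ as vertices. It has an edge $u\to v$ when $u\ne v$ and, for some $n$,
\[
u=x[n,n+R),\qquad v=x[n+K,n+K+R).
\]
This edge \emph{raises} the coordinate $t\in\{0,\ldots,R-1\}$ if $u(t)<v(t)$, and \emph{lowers} it if $u(t)>v(t)$. We call $\Gamma(R,K)$ \emph{tight} if each coordinate is raised by exactly one edge and lowered by exactly one edge.
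\end{definition}

For a rotation coding with $K\alpha$ very small, the two edges that change a coordinate correspond to crossing the two endpoints of the arc. The next lemma recovers this picture from the complexity bound alone.

\begin{lemma}\label{key}
For all $R,q\ge1$, there is a positive multiple $K$ of $q$ such that $\Gamma(R',K)$ is tight for every $R'\le R$.
\end{lemma}

\begin{proof}
Among the windows containing $\{0,\ldots,R-1\}$, choose $\tau$ minimizing the nonnegative integer $2|\tau|-|L_x(\tau)|$. Adding one element to $\tau$ then increases the number of patterns by at most two. Take a prefix of $x$ in which every $\tau$-pattern appears, and let $K>\max\tau-\min\tau$ be a multiple of $q$ at which this prefix occurs again.

Fix $0\le t<R'\leq R$ and put $\tau'=\tau\cup\{t+K\}$. By the choice of $K$, every $\tau$-pattern extends to a $\tau'$-pattern with equal letters at $t$ and $t+K$. So at most two $\tau'$-patterns have different letters there. By Lemma \ref{rec}(iii), one has the letters $0,1$ and one has $1,0$, so each of these is unique. Thus there are edges of $\Gamma(R',K)$ raising $t$, and they all start at the same vertex. The same holds for the edges lowering $t$. Repeating the argument with $\tau\cup\{t-K\}$ shows that the terminal vertices are unique as well.
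\end{proof}

\begin{proposition}\label{minimal}
The sequence $x$ is uniformly recurrent.
\end{proposition}

\begin{proof}
We first show that no point of $X$ is eventually periodic. Otherwise, for some $p$, every residue of $x$ modulo $p$ contains arbitrarily long constant blocks. One of these residues, $y$, is nonperiodic and hence recurrent and pattern Sturmian. Say that $y$ has arbitrarily long blocks of $0$s. Choose $d\geq1$ with $11\in L_y(\{0,d\})$. All four patterns then occur on $\{0,d\}$, by Lemma \ref{rec}(iii). Let $K>d$ be a position at which a prefix showing all four occurs again. On the window $\{0,d,K,K+d\}$, $y$ has the following patterns:
\begin{itemize}
\item the four patterns $uu$ with $u\in\{0,1\}^2$;
\item for each $u\ne00$, a pattern $uv$ with $v\ne u$, since otherwise $u$ would repeat every $K$ places and the blocks of $0$s would be bounded;
\item the pattern $0001$ and a pattern beginning with $001$, since $0^{K+d}1$ occurs in $y$.
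\end{itemize}
These are nine patterns on four coordinates, a contradiction.

Now suppose that a word $v$ of $x$, of length $R$, does not occur in some $z\in X$. Choose $K$ with $\Gamma(R,K)$ tight. If no edge left $v$, then $v$ would eventually repeat every $K$ places in $x$, and so would occur in $z$. Hence some edge leaves $v$, and by symmetry we may assume that it raises a coordinate $t$. It is the only edge raising $t$, and $z$ avoids $v$, so $z(n+K)\le z(n)$ for all $n\ge t$. This makes $z$ eventually periodic, which is impossible. So every point of $X$ contains every word of $x$, and $X$ is minimal.
\end{proof}

\begin{definition}
We say that $x$ \emph{recognizes} $q$ if, for some $R$, the word $x[n,n+R)$ determines $n$ modulo $q$.
\end{definition}

\begin{lemma}\label{residue}\leavevmode
\begin{enumerate}
\item[(i)] If $x$ recognizes $q$, then exactly one residue of $x$ modulo $q$ is nonperiodic.
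\item[(ii)] If $x$ recognizes no $q>1$, then $(X,\sigma^K)$ is minimal for every $K\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At least one residue is nonperiodic, because $x$ is. Let words of length $R$ determine their position modulo $q$, and take a multiple $K$ of $q$ with $\Gamma(R,K)$ tight. By Lemma \ref{rec}(iii), each nonperiodic residue contains a position $n$ with $x(n)=0$ and $x(n+K)=1$. For all such $n$, the word $x[n,n+R)$ is the initial vertex of the one edge raising the coordinate $0$. So all such $n$ are congruent modulo $q$.

(ii) This is the usual cyclic decomposition. Let $Y\subseteq X$ be minimal for $\sigma^K$, and let $q\geq1$ be least with $\sigma^qY=Y$. The sets $Y,\ldots,\sigma^{q-1}Y$ are distinct and $\sigma^K$-minimal, hence disjoint. Their union is $X$ by Proposition \ref{minimal}. They are therefore clopen, and $\sigma$ permutes them cyclically, so $x$ recognizes $q$. Thus $q=1$ and $Y=X$.
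\end{proof}

\section{Pattern Sturmian: circle case}

In this section we assume that $x$ recognizes no $q>1$. By Lemma \ref{residue}(ii), every word of $x$ then occurs infinitely often in every congruence class of positions.

\begin{lemma}\label{cycle}
For all sufficiently large $R$, every tight graph $\Gamma(R,K)$ is a directed cycle.
\end{lemma}

\begin{proof}
The word $01$ occurs at positions $n$, $n+m$, and $n+m'$ for some positive $m,m'$ with $m'\equiv1\pmod m$. Together with Lemma \ref{rec}(iii), this shows that all four patterns occur on $\{0,m\}$ and on $\{0,m'\}$. Let $R\ge m+m'$, and call two coordinates \emph{linked} if they differ by $m$ or $m'$. Any two coordinates in $\{0,\ldots,R-1\}$ are joined by a chain of links. Indeed, on any $m+m'$ consecutive integers, addition of $m$ modulo $m+m'$ is a cyclic permutation whose steps are $+m$ and $-m'$.

The graph $\Gamma(R,K)$ is strongly connected, since the words $x[jK,jK+R)$ visit each vertex infinitely often. Choose a simple directed cycle $C$ in it, and let $T\ne\varnothing$ be the set of coordinates that are not constant on $C$. By tightness, both edges changing a coordinate in $T$ belong to $C$.

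Suppose that $s\in T$ is linked to $t\notin T$. Let $a$ be the value of $t$ on $C$, and let $W$ be the set of vertices $v$ with $v(t)\ne a$. Exactly one edge enters $W$. By strong connectivity, every vertex of $W$ is reached from the end of this edge by a path inside $W$. No such path changes $s$, because $W$ is disjoint from $C$. So $v(s)$ is constant on $W$, although all four patterns occur on $\{s,t\}$. This contradiction shows that $T$ contains every coordinate. Hence every edge belongs to $C$, and $\Gamma(R,K)=C$.
\end{proof}

\begin{proposition}\label{circle}
If $x$ recognizes no $q>1$, then $x$ is a rotation coding.
\end{proposition}

\begin{proof}
Let $\mu$ be an invariant probability measure on $X$, and let $\mu[v]$ be the measure of the set of points beginning with $v$. By minimality, $\mu[v]>0$ for every word $v$ of $x$. Put $\ell=\mu[1]\in(0,1)$.

For large $R$, Lemmas \ref{key} and \ref{cycle} give $K$ such that $\Gamma(R,K)$ and $\Gamma(R+1,K)$ are both tight directed cycles. Partition $\T$ into half-open arcs $[\,\cdot\,,\cdot\,)$, one of length $\mu[v]$ for each vertex $v$ of $\Gamma(R+1,K)$, in the order of that cycle. Let $c_0(\omega)\cdots c_R(\omega)$ be the word whose arc contains $\omega\in\T$. By tightness, each $c_t$ is the indicator of an arc. We place the origin so that $c_0=1_{[0,\ell)}$.

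As $\omega$ goes around $\T$, each of the words
\[
f(\omega)=c_0(\omega)\cdots c_{R-1}(\omega),\qquad g(\omega)=c_1(\omega)\cdots c_R(\omega)
\]
changes only by following edges of the cycle $\Gamma(R,K)$. Each goes around that cycle exactly once, since its first letter is raised exactly once. So $f$ and $g$ each take any given value $v$ on a single half-open arc, and these arcs come in the same cyclic order. Their lengths also agree, because $\mu[v0]+\mu[v1]=\mu[0v]+\mu[1v]$. Hence there is $\alpha_R\in\T$ with $g(\omega)=f(\omega+\alpha_R)$ for all $\omega$. Equivalently,
\[
c_t(\omega)=1_{[0,\ell)}(\omega+t\alpha_R)\qquad(0\le t\le R).
\]

Choose $\beta_R$ in the arc of the word $x[0,R+1)$, and let $(\alpha,\beta)$ be a limit point of $(\alpha_R,\beta_R)$ as $R\to\infty$. Write $\|\cdot\|$ for the distance to the nearest integer. For $1\le q\le R$, Lemma \ref{rec}(iii) gives
\[
0<\mu\{z: z(0)\ne z(q)\}=\operatorname{Leb}\{\omega:c_0(\omega)\ne c_q(\omega)\}\le2\|q\alpha_R\|.
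\]
The $\mu$-measure here does not depend on $R$, so $\|q\alpha\|>0$ for all $q\geq1$. That is, $\alpha$ is irrational.

Finally, $x(n)=1_{[0,\ell)}(\beta_R+n\alpha_R)$ for $n\le R$. In the limit, $x(n)=1$ if $\beta+n\alpha\in(0,\ell)$, and $x(n)=0$ if $\beta+n\alpha\in(\ell,1)$. The points $\beta+n\alpha$ are distinct, so each endpoint is visited at most once, and we include or exclude it according to the letter of $x$ at that visit. This gives an arc $J$ with $x(n)=1_{J-\beta}(n\alpha)$ for all $n$.
\end{proof}

\section{Pattern Sturmian: Toeplitz case and proof of Theorem \ref{main}}

We begin with a converse to Lemma \ref{type}, for which windows of size three suffice.

\begin{lemma}\label{runs}
Let $y$ be recurrent and nonperiodic, with at most four nonconstant patterns on each window of size three. Then $y$ has a type.
\end{lemma}

\begin{proof}
We claim that, for each $q\geq1$, one of the words $001$ and $110$ occurs in no residue of $y$ modulo $q$. Some residue is not eventually periodic, so for one of the two letters it has runs of two different lengths. (A run of $1$s of length $r\geq1$ is an occurrence of $01^r0$, and similarly for $0$s.) By symmetry, suppose that the letter is $1$. Let $r$ be the least length of a run of $1$s in any residue modulo $q$. Among them, the residues contain
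\[
01^r0,\qquad 01^{r+1},\qquad 1^{r+1}0,\qquad\text{and a word of length $r+2$ beginning with }10.
\]
If some residue contained $001$, then by recurrence and the choice of $r$ it would contain $001^r$. Reading these five words at the positions $0,1,r+1$ gives $010$, $011$, $110$, $10{*}$, and $001$. These would be five nonconstant patterns of $y$ on $\{0,q,(r+1)q\}$, so the claim holds.

Apply the claim with $q=1$. By symmetry, assume that $y$ avoids $110$, and hence also $11$. Let $d\ge2$ be the least distance between two $1$s. Since $y$ is not eventually periodic, there is $n$ with $y(n)=y(n+d)=1$ and $y(n+2d)=0$. By the claim, no residue modulo $d$ contains $001$. For $0<j<d$, the choice of $d$ gives $y(n+j)=y(n+d+j)=0$. The residue through $n+j$ is therefore eventually $0$, and so identically $0$ by recurrence.

We have shown that $y$ equals a single letter $a_0$ outside one congruence class $H_1$ of modulus at least $2$. The residue $y|_{H_1}$ satisfies the hypotheses of the lemma, so we can repeat the argument to obtain classes $H_k$ and letters $a_k$ for all $k$. If $a_k$ were constant for $k\ge j$, then the nonperiodic recurrent sequence $y|_{H_j}$ would be constant apart from at most one position, which is impossible. So both letters occur infinitely often among the $a_k$.
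\end{proof}

Suppose that $x$ recognizes $q$. Overwrite its one nonperiodic residue modulo $q$ with a new symbol $?$. The result is a periodic sequence $x_q$, whose least period $q^+$ is a multiple of $q$. Moreover, \emph{$x$ recognizes $q^+$}: a long word of $x$ at position $n$ determines $n$ modulo $q$, hence the word $x_q[n,n+q^+)$, and hence $n$ modulo $q^+$.

\begin{lemma}\label{constants}
If $x$ recognizes an integer greater than $1$, then it recognizes an integer modulo which both $0^\infty$ and $1^\infty$ are residues of $x$.
\end{lemma}

\begin{proof}
Let $x$ recognize $q>1$, and let $y$ be its nonperiodic residue modulo $q$. Since $q>1$, $x$ has a constant residue modulo $q^+$. If $y$ were a rotation coding, then some residue of $x$ modulo $q^+$ would be one too. With $\tau$ from Lemma \ref{rot}(ii) for that residue, $x$ would have $2|\tau|$ nonconstant patterns and a constant pattern on $q^+\tau$, which is too many. So Proposition \ref{circle}, applied to $y$, shows that $y$ recognizes some $q'>1$.

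It follows that $x$ recognizes $qq'$. Indeed, a long word of $x$ determines its position modulo $q$, and thus which of its letters come from $y$. Those letters determine their position in $y$ modulo $q'$.

Repeating this, we find that $x$ recognizes arbitrarily large $q$. Take such a $q$ for which each letter occurs at least twice in $x[0,q)$. Both letters then occur in $x_q$, so $q^+$ has the required property.
\end{proof}

\begin{proposition}\label{toeplitz}
If $x$ recognizes an integer greater than $1$, then $x$ belongs to a nearly simple Toeplitz subshift.
\end{proposition}

\begin{proof}
Let $q$ be the integer given by Lemma \ref{constants}, and let $y$ be the nonperiodic residue of $x$ modulo $q$. For any window $\tau$, the set $L_x(q\tau)$ contains $L_y(\tau)$ and both constant patterns. So $y$ has at most $2|\tau|-2$ nonconstant $\tau$-patterns. By Lemma \ref{runs}, $y$ has a type $(r_k,a_k)$, with classes $H_k$.

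Write $q^+=qm$. We claim that $m$ divides some $r_j$. Choose $j$ maximizing $\gcd(m,r_j)$, and put $m'=m/\gcd(m,r_j)$. Then $m'$ is coprime to $r_k/r_j$ for all $k\ge j$. So each of the $m'$ residues of $y|_{H_j}$ modulo $m'$ has a type, and is nonperiodic by Lemma \ref{type}. These sequences are residues of $y$ modulo $m'r_j=\operatorname{lcm}(m,r_j)$, and they lie in distinct classes modulo $m$. Thus $x$ has at least $m'$ nonperiodic residues modulo $q^+$. Since $x$ recognizes $q^+$, Lemma \ref{residue}(i) gives $m'=1$, proving the claim.

Now consider the residues of $x$ modulo $qr_j$. Those outside $y$ are constant because $q^+\mid qr_j$. Those inside $y$ are constant except for $y'=y|_{H_j}$. So $x$ is a shift of $\theta_w(y')$ for a word $w$ of length $qr_j-1$. Let $y''$ be a simple Toeplitz sequence of the same type as $y'$. By Lemma \ref{type}, $x$ and $\theta_w(y'')$ have the same words. Therefore $x$ lies in the orbit closure of $\theta_w(y'')$, and $\theta_w(y'')$ is pattern Sturmian. By Proposition \ref{star}, $w$ satisfies \eqref{cond}.
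\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $x$ is recurrent and pattern Sturmian, then Proposition \ref{circle} or Proposition \ref{toeplitz} applies. Conversely, a recurrent rotation coding is pattern Sturmian by Lemma \ref{rot}(i). A nearly simple Toeplitz subshift is minimal, so each of its points has the same patterns as the sequence $\theta_w(y)$ generating it, and is pattern Sturmian by Proposition \ref{star}.
\end{proof}

\begin{remark}
Having one nonperiodic residue at each scale is weaker than having one nonconstant residue, which is why Lemma \ref{runs} is needed. Consider the paperfolding sequence, whose $n$th letter records the odd part of $n+1$ modulo $4$. Modulo each $2^k$ with $k\geq1$, it has one nonperiodic residue but two nonconstant ones. The same example shows that the passage from a one-point boundary to a one-hole structure in \cite[Corollary 3.9]{LPS} requires an additional argument. For pattern Sturmian sequences, Proposition \ref{toeplitz} supplies the conclusion.
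\end{remark}

If $p_x^*(n)\le Cn$ for an integer $C$, the proof of Lemma \ref{key} still gives return graphs in which each coordinate is changed by a bounded number of edges. This suggests the following question.

\begin{question}
Can return graphs be used to give an elementary proof of the structure theorem for recurrent sequences of linear maximal pattern complexity in \cite[Theorem C]{LPS}?
\end{question}

\begin{thebibliography}{99}

\bibitem{GKTX} N. Gjini, T. Kamae, B. Tan, and Y.-M. Xue, \emph{Maximal pattern complexity for Toeplitz words}, Ergodic Theory Dynam. Systems 26 (2006), 1073--1086.

\bibitem{HLSY} W. Huang, S. Li, S. Shao, and X. Ye, \emph{Null systems and sequence entropy pairs}, Ergodic Theory Dynam. Systems 23 (2003), 1505--1523.

\bibitem{KR} T. Kamae and H. Rao, \emph{Maximal pattern complexity of words over $\ell$ letters}, European J. Combin. 27 (2006), 125--137.

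\bibitem{KRTX} T. Kamae, H. Rao, B. Tan, and Y.-M. Xue, \emph{Language structure of pattern Sturmian words}, Discrete Math. 306 (2006), 1651--1668.

\bibitem{KZ1} T. Kamae and L. Zamboni, \emph{Sequence entropy and the maximal pattern complexity of infinite words}, Ergodic Theory Dynam. Systems 22 (2002), 1191--1199.

\bibitem{KZ2} T. Kamae and L. Zamboni, \emph{Maximal pattern complexity for discrete systems}, Ergodic Theory Dynam. Systems 22 (2002), 1201--1214.

\bibitem{KL} D. Kerr and H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. 338 (2007), 869--926.

\bibitem{LPS} A. N. Le, R. Pavlov, and C. Schlortt, \emph{On subshifts with low maximal pattern complexity}, arXiv:2508.13420 (2025).

\bibitem{MH1} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. 60 (1938), 815--866.

\bibitem{MH2} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics II. Sturmian trajectories}, Amer. J. Math. 62 (1940), 1--42.

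\bibitem{Sch} C. Schlortt, \emph{On the structure of sequences with minimal maximal pattern complexity}, arXiv:2505.05627 (2025).

\end{thebibliography}

\end{document}
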